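# Jet differentials and the canonical volume of directed varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly proved that a directed projective variety $(X,V)$ carries jet differentials vanishing on an ample divisor when its sheaf of bounded canonical forms is big. We obtain the same conclusion whenever $V$ is of general type in the usual birational sense, with no assumption on its rank, its integrability or its singularities. This condition is also necessary if $V$ is a foliation or if $X$ is not uniruled. For every $V$, the birational canonical volume is the exact constant in the asymptotic count of jet differentials on high models. The main step is to compute this volume by means of bounded forms, without resolving the singularities of $V$.

**Résumé.** Nous montrons que toute variété projective dirigée de type général au sens birationnel porte des différentielles de jets s'annulant sur un diviseur ample. La réciproque vaut pour les feuilletages et pour les variétés non uniréglées. Le volume canonique birationnel donne le nombre asymptotique exact de ces différentielles sur les modèles assez élevés.

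**Key words.** Directed variety, jet differential, foliation, canonical volume, valuation, Diskant inequality.

**MSC Classification.** 32Q45, 32S65, 14C20, 14E05.

## 0. Introduction

Let $X$ be an irreducible complex projective variety of dimension $n$, with function field $\mathbb K$. A linear subspace $V\subset T_X$ of rank $r\ge1$ is determined by an $r$-dimensional subspace $V_{\mathbb K}\subset\operatorname{Der}_{\mathbb C}\mathbb K$. The pair $(X,V)$ is a *directed variety*. We do not assume that $X$ is smooth or that $V$ is integrable. A *model* is a birational morphism $\mu:X'\to X$ with $X'$ smooth and projective. On it, $V_{\mathbb K}$ defines a saturated subsheaf $V'\subset T_{X'}$. Divisors and their pull-backs are denoted by the same letter.

The Green–Griffiths–Lang conjecture concerns the algebraic degeneracy of entire curves. It has recently been proved for surfaces [GHX26] and is open in higher dimension. Its study starts from jet differentials, because those which vanish on an ample divisor annihilate the entire curves tangent to $V$ ([GG79], [Dem11, 0.4]). For this to hold, they must be bounded near the singularities.

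**(0.1) Definition.** *Let $U=\operatorname{Spec}R\subset X$ be affine, with $R$ generated by functions $x_i$. Let $\mathcal A_k$ be the ring of functions on $k$-jets of curves tangent to $V$, at general points of $U$, generated by $R$ and the derivatives $x_i^{(j)}$, $1\le j\le k$. Give $x_i^{(j)}$ the weight $j$. The sections of $E^{\rm GG}_{k,m}V^*$ over $U$ are the elements of weight $m$ in the integral closure of $\mathcal A_k$.*

Equivalently, $|P|\le C(\sum|x_i^{(j)}|^{1/j})^m$ locally. We thus measure boundedness by ambient derivatives, rather than by the induced connection of [Dem11, (0.12)]. This amounts to taking closures in the absolute jet space, as in [Dem11, §3] and [Dem15]. Where $V$ is a subbundle one gets the usual Green–Griffiths bundle. Jet differentials pull back to higher models.

On each model there are two canonical sheaves. The usual one is the line bundle $\mathcal K_{V'}=(\det V')^*$. The one used by Demailly is the subsheaf $K_{V'}$ of bounded forms, that is, the integral closure of the image of $\Omega^r_{X'}\to\mathcal K_{V'}$. We write $K^m_{V'}$ for the integral closure of its $m$-th power. Its volume is computed on a modification where this image becomes invertible.

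**(0.2) Theorem** ([Dem11, 0.5]). *Let $X$ be smooth, $K_V$ big and $A$ ample. For $k\gg1$ and $\delta\le c(\log k)/k$, the dimension $h^0(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-m\delta A))$ grows like $m^{n+kr-1}$.*

Demailly later required only that $K_{V'}$ be big on some model, the differentials being then constructed on that model [Dem15]. Cadorel gave an algebraic proof for $V=T_X$, valid in any characteristic [Cad19, Cad26].

Bigness of $K_V$ is restrictive even for the mildest singularities. A general foliation of degree $d\ge2$ on $\mathbb P^2$ has $\mathcal K_V=\mathcal O(d-1)$ and $d^2+d+1$ reduced singular points. Let $E$ be the exceptional divisor of their blow-up and $H$ a line. Then $K_V$ pulls back to $(d-1)H-E$. The class $(d+1)H-E$ is nef because $\Omega^1_{\mathbb P^2}(2)$ is globally generated, and the product of the two classes is $-d-2$. So $K_V$ is not even pseudo-effective.

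One cannot simply replace $K_V$ by $\mathcal K_V$, as a pencil of plane cubics shows [Dem11]. We use instead the usual canonical sheaf on all models.

**(0.3) Definition.** *For a $\mathbb Q$-Cartier $\mathbb Q$-divisor $F$ on $X$, put*
$$\operatorname{Vol}(V,F)=\inf_{X'}\operatorname{vol}(\mathcal K_{V'}+F),\qquad \operatorname{Vol}(V)=\operatorname{Vol}(V,0).$$
*We say that $V$ is birationally of general type if $\operatorname{Vol}(V)>0$.*

Suppose that $X$ is smooth and that $V$ has canonical singularities, meaning that $\mathcal K_{V'}-\mu^*\mathcal K_V$ is effective on every model. Then the condition says exactly that $\mathcal K_V$ is big. Our main result is the following.

**(0.4) Theorem.** *Let $(X,V)$ be a directed projective variety and $A$ an ample divisor.*

(a) *If $\operatorname{Vol}(V)>0$, there are $k_0$ and $\delta_0>0$ such that, for all $k\ge k_0$ and all rational $\delta\in[0,\delta_0[$,*
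$$h^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-m\delta A)\big)\ge c_{k,\delta}\,m^{n+kr-1},\qquad c_{k,\delta}>0,$$
*when $m$ is sufficiently large and divisible.*

(b) *Assume that $V$ is integrable or that $X$ is not uniruled. If $H^0(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-A))\ne0$ for some $k,m$, then $\operatorname{Vol}(V)>0$.*

For foliations, and on non-uniruled varieties, the hypothesis is therefore optimal. The differentials exist on $X$ itself, even if $X$ is singular. When $V$ is a subbundle on a smooth variety, the hypothesis is the same as in (0.2); the gain concerns singular structures. Part (b) is an application of the work of Campana and Păun [CP19], who treated $V=T_X$; see also [Gol17].

For arbitrary $V$, the lower bound of [Dem11, 2.38] becomes an equality once the volume of $K_V$ is replaced by $\operatorname{Vol}$. Set
$$\gamma_k=1+\frac12+\dots+\frac1k,\qquad\lambda=\frac{m\gamma_k}{kr},\qquad \rho=\operatorname{rank}E^{\rm GG}_{k,m}V^*\sim\frac{m^{kr-1}}{(kr-1)!\,k!^r}.$$

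**(0.5) Theorem.** *For every $(X,V)$, every $F$ and every $\varepsilon>0$, there is a model $X_\varepsilon$ with the following property. If $m\gg k\gg1$ and $m$ is sufficiently divisible, then all models $X'$ dominating $X_\varepsilon$ satisfy*
$$\Big|\frac{n!}{\rho\lambda^n}\,h^0\big(X',E^{\rm GG}_{k,m}V'^*\otimes\mathcal O(\lambda F)\big)-\operatorname{Vol}(V,F)\Big|\le\varepsilon .$$

Both theorems rest on the next statement. It shows in particular that the notion of general type introduced in [Dem15] coincides with (0.3).

**(0.6) Theorem.** *For every $(X,V)$ and every $F$,*
$$\sup_{X'}\operatorname{vol}(K_{V'}+F)=\inf_{X'}\operatorname{vol}(\mathcal K_{V'}+F).$$

In general no model makes the two sheaves equal, since singularities of $V$ persist under blowing up. For foliated surfaces, McQuillan [McQ98] showed that the conditions imposed by infinitely near reduced singularities become negligible. His idea was pursued in higher dimension under assumptions on the singularities [GPR13, Den16].

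Our proof of (0.6), in Section 1, uses no local normal form. At each valuation we choose a nearly optimal frame of $V$ and estimate pluricanonical forms by the maximum principle along its flow. The valuations where this estimate is lost are absorbed by a divisor of arbitrarily small degree. This last step is an algebraic analogue of the pluripolarity of negligible sets [BT82, BJ22]. We derive it from the Diskant inequality, which is used in a similar way in [DF22].

Section 2 proves (0.5). It uses Demailly's probabilistic idea, with a splitting into line bundles as in [Cad19]. A truncation argument deals with the poles of the transition functions of jets along the singular locus. Section 3 proves (0.4) and gives two examples.

We obtain no information on base loci, hence no proof of the Green–Griffiths–Lang conjecture. We do not know whether the modification in (0.5) is needed. For non-integrable $V$ on a uniruled variety, we have no criterion for the mere existence of a negatively twisted differential. Examples (3.2) and (3.3) show that the two obvious candidates both fail.

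## 1. Valuative estimate of the canonical volume

If $X''$ dominates $X'$, bounded forms pull back from $X'$ to $X''$, and sections of multiples of $\mathcal K_{V''}$ push forward to $X'$. Hence $\operatorname{vol}(K_{V'}+F)$ increases with the model, while $\operatorname{vol}(\mathcal K_{V'}+F)$ decreases. Since $K_{V'}\subset\mathcal K_{V'}$, this gives the inequality $\le$ in (0.6).

To prove the reverse inequality, we may assume that $X$ is smooth and $n\ge2$. Fix a very ample effective divisor $H$. Valuations are real valued and trivial on $\mathbb C$.

**(1.1) Lemma.** *For every $\mathbb Q$-divisor $L$ on $X$ there is a constant $C$ such that*
$$\operatorname{vol}(L'-tH)\ge\operatorname{vol}(L')-Ct$$
*for all rational $t\ge0$, all models $\mu:X'\to X$, and all $\mathbb Q$-divisors $L'$ on $X'$ with $\mu_*L'\le L$.*

*Proof.* Replace $H$ by a general member of its linear system, so that it contains the image of no exceptional divisor. Sections of $mL'$ embed in $H^0(X,mL)$. Vanishing to order $mt$ along $H$ imposes at most $mt\,h^0(H,mL_{|H})$ conditions on them. The sections satisfying these conditions come from $m(L'-tH)$. ∎

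**(1.2) Lemma.** *Let $\nu$ be a non-trivial discrete valuation of $\mathbb K$, with ring $\mathcal O_\nu$, and let $z_1,\dots,z_n$ be a transcendence basis. Assume that $\nu(dg_1\wedge\dots\wedge dg_n/dz_1\wedge\dots\wedge dz_n)$ is bounded below for $g_i\in\mathcal O_\nu$. Then $\nu$ is divisorial.*

*Proof.* Normalize $\nu$ to have value group $\mathbb Z$, and blow up its center repeatedly. At each stage, the $n$-forms at the generic point of the center are generated by some $dg_1\wedge\dots\wedge dg_n$ with $g_i\in\mathcal O_\nu$. If the center has codimension at least two, the Jacobian of the next blow-up vanishes on the new center. The value of the generator then drops by at least one. So the center eventually becomes a divisor. ∎

We shall use the following standard facts twice. Let $\Omega\supset\mathbb C$ be a field complete for a non-trivial valuation $v$, and let $a>0$ be rational. The Tate algebra
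$$T_a=\Big\{\sum c_lt^l\in\Omega[[t]]\ ;\ v(c_l)+al\to+\infty\Big\}$$
is a principal ideal domain. It is thus the intersection of the rings of the valuations $\operatorname{ord}_{\mathfrak m}$ attached to its maximal ideals. These rings are preserved by every derivation of $T_a$. The Gauss valuation $v_a(\sum c_lt^l)=\min(v(c_l)+al)$ satisfies
$$v(f(0))\ge v_a(f)\quad(f\in T_a),\qquad v_a(df/dt)\ge v_a(f)-a\quad(f\in\operatorname{Frac}T_a).\tag{1.3}$$

Now fix an affine open set $U=\operatorname{Spec}R$, with $R$ generated by finitely many functions $x_i$. For a divisorial valuation $w$ which is non-negative on $R$, put
$$V_w=\{D\in V_{\mathbb K}\,;\,D\mathcal O_w\subset\mathcal O_w\}.$$
This is the stalk of $V'$ at the generic point of the divisor of $w$, on any model containing that divisor. A form $\sigma\in H^0(U,\mathcal K_V^m)$ is *regular along $w$* if $\sigma((D_1\wedge\dots\wedge D_r)^{\otimes m})\in\mathcal O_w$ for all $D_i\in V_w$.

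Let $D_1,\dots,D_r$ be a basis of $V_{\mathbb K}$, and put $\Delta=D_1\wedge\dots\wedge D_r$. For a word $I=i_1\dots i_p$, write $D_I=D_{i_1}\cdots D_{i_p}$ and $|I|=p$. Let $W_l$ be the $\mathbb C$-span of $1$ and of the products of elements $D_Ix_i$, with $I$ non-empty and total length at most $l$. Then $W_lW_{l'}\subset W_{l+l'}$.

Each $D_i$ increases pole orders by a bounded amount. So there is an effective divisor $Z$ on $X$, whose support contains the poles of the $x_i$ and of the $D_i$, such that $W_l\subset H^0(X,\mathcal O(lZ))$ for all $l$. For a valuation $w$, set
$$w(W_l)=\min_{f\in W_l}w(f),\qquad u(w)=\sup_l\frac{-w(W_l)}l=\lim_l\frac{-w(W_l)}l\in[0,+\infty[.$$

**(1.4) Proposition.** *Let $w=\operatorname{ord}_E$ be non-negative on $R$, and let $a>u(w)$ be rational. There is a finite set $\mathcal E$ of divisorial valuations, non-negative on $R$, such that for every $m$ and every $\sigma\in H^0(U,\mathcal K_V^m)$ regular along $\mathcal E$,*
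$$w\big(\sigma(\Delta^{\otimes m})\big)\ge-mra .$$

*Proof.* Let $\mathrm{Sh}$ be the shuffle algebra over $\mathbb C$, with basis $(e_I)$ indexed by words. It is a polynomial ring [Rad79]. By the Leibniz rule, the Chen–Fliess series (cf. [Fli81])
$$\Phi(g)=\sum_I(D_Ig)\,e_I\,t^{|I|}$$
defines a ring homomorphism $\mathbb K\to(\mathbb K\otimes\mathrm{Sh})[[t]]$.

Extend $w$ by $w(\sum g_Ie_I)=\min w(g_I)$, and let $\Omega$ be the completed fraction field of $\mathbb K\otimes\mathrm{Sh}$. For $g\in R$ we have $w(D_Ig)\ge-u(w)|I|$. Hence $\Phi(R)\subset T_a$, and $\Phi$ embeds $\mathbb K$ in $\operatorname{Frac}T_a$. Put
$$B=\Phi^{-1}(T_a)=\{g\in\mathbb K\,;\ w(D_Ig)+a|I|\to+\infty\}.$$
This ring contains $R$ and is stable under the $D_i$. It is the intersection of a principal ideal domain with a subfield, hence a Krull domain. For each height one prime $\mathfrak q$, the ring $B_{\mathfrak q}$ is the ring of the restriction to $\mathbb K$ of some $\operatorname{ord}_{\mathfrak m}$ [Bou, VII, §1]. It is again stable under the $D_i$.

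The Gauss valuation restricts on $B$ to
$$w_a(g)=\min_I\big(w(D_Ig)+a|I|\big).$$
This valuation is discrete. It is non-trivial, since $w_a(g)>0$ whenever $g\in R$ and $w(g)>0$. We have $w_a(D_ig)\ge w_a(g)-a$ on $B$, and therefore on $\mathbb K$.

We claim that $w_a$ and the valuations of the $B_{\mathfrak q}$ are divisorial. Let $\partial_1,\dots,\partial_n$ be a basis of $\operatorname{Der}\mathcal O_w$. These derivations lower $w$ by at most one. Letting them act trivially on $\mathrm{Sh}$ and on $t$, we extend them to $\Omega$ and to $T_a$. They then lower the Gauss valuation by at most one, and preserve the ring of each $\operatorname{ord}_{\mathfrak m}$. The chain rule gives
$$\det\big(\partial_j\Phi(g_i)\big)=\Phi\Big(\frac{dg_1\wedge\dots\wedge dg_n}{dz_1\wedge\dots\wedge dz_n}\Big)\det\big(\partial_j\Phi(z_i)\big).$$
The last determinant is non-zero, since its constant term is $\det(\partial_jz_i)$. If the $g_i$ lie in the ring of one of our valuations, the left side has value at least $-n$. Lemma 1.2 proves the claim.

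Choose $b\in R\smallsetminus\{0\}$ such that the $bD_i$ are regular on $U$. Let $\mathcal E$ consist of $w_a$ and of the valuations of the finitely many $\mathfrak q$ containing $b$. Put $s=\sigma(\Delta^{\otimes m})\in R[1/b]$. If $b\notin\mathfrak q$, then $s\in B_{\mathfrak q}$. If $b\in\mathfrak q$, the same holds because $\sigma$ is regular along $\mathfrak q$ and the $D_i$ preserve $B_{\mathfrak q}$. Thus $s\in B$, and $w(s)\ge w_a(s)$ by (1.3).

Finally, let $\pi$ be a uniformizer of $w_a$ and $j=\lfloor a/w_a(\pi)\rfloor$. Then $\pi^jD_i\in V_{w_a}$, so $w_a(s)\ge-mrj\,w_a(\pi)\ge-mra$. ∎

The next step extends this estimate to all valuations at once, at the cost of a small divisor. We use the Diskant inequality [BFJ09, Theorem F]. It states that if $\alpha,\beta$ are nef and big classes, and $\tau$ is the largest number such that $\alpha-\tau\beta$ is pseudo-effective, then
$$(\alpha^{n-1}\!\cdot\beta)^{\frac n{n-1}}-(\alpha^n)(\beta^n)^{\frac1{n-1}}\ \ge\ \Big((\alpha^{n-1}\!\cdot\beta)^{\frac1{n-1}}-\tau(\beta^n)^{\frac1{n-1}}\Big)^n.\tag{1.5}$$

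**(1.6) Proposition.** *For every $\theta>0$, there exist an integer $l$, an effective $\mathbb Q$-divisor $G$ with $\theta H-G$ ample, and a finite set $\mathcal E$ of divisorial valuations, with the following property. If $\sigma\in H^0(U,\mathcal K_V^m)$ is regular along $\mathcal E$, then every valuation $w$ which is non-negative on $R$ satisfies*
$$w\big(\sigma(\Delta^{\otimes m})\big)+m\,w(G)\ge\frac{mr}l\,w(W_l).$$

*Proof.* On a model resolving the linear system $W_l$, let $M_l$ be the $\mathbb Q$-divisor with coefficients $-\operatorname{ord}_E(W_l)/l$. It is nef and $0\le M_l\le Z$. Moreover $M_l\le M_{l'}$ if $l$ divides $l'$. We let $l$ run through the factorials. The numbers $(M_l+H)^n$ then increase to a finite positive limit.

Take $\alpha=M_l+H$ and $\beta=M_{l'}+H$ with $l'\ge l$. Then $\alpha^n\le\alpha^{n-1}\cdot\beta\le\beta^n$. By (1.5), $\liminf\tau\ge1$ as $l\to\infty$, uniformly in $l'$. Given a small rational $\theta'>0$, we can therefore fix $l$ such that
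$$\theta'(Z+H)+M_l-M_{l'}$$
is pseudo-effective for all $l'\ge l$.

Let $Y\to X$ be a model resolving $W_l$, and let $E_1,\dots,E_p$ be the components of the pull-back of $Z$. Push forward to $Y$ and let $l'\to\infty$. We find that
$$\theta'(Z+H)+M_l-\sum u(\operatorname{ord}_{E_i})E_i$$
is pseudo-effective on $Y$. Adding $\theta'H$ makes it big. It stays big if we replace the $u(\operatorname{ord}_{E_i})$ by slightly larger rational numbers $a_i$. Since $\sum a_iE_i-M_l$ is effective, there is an effective $G_0\sim_{\mathbb Q}\theta'(Z+2H)$ on $X$ such that
$$G_0+M_l\ge\sum a_iE_i\qquad\text{on }Y.$$

Apply Proposition 1.4 to each $E_i$ meeting the preimage of $U$, with $a=a_i$. Let $\mathcal E$ be the union of the resulting sets. The function $s=\sigma(\Delta^{\otimes m})$ has a pole of order at most $mra_i$ along such an $E_i$, and no other pole over $U$. Hence $\operatorname{div}(s)+mr(G_0+M_l)\ge0$ over $U$. Since $w(M_l)=-w(W_l)/l$, the result follows with $G=rG_0$ and $\theta'$ small enough. ∎

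*Proof of Theorem 0.6.* Cover $X$ by finitely many affine open sets on which $\mathcal K_V$ and a multiple of $F$ are trivial. We work on one of them, $U=\operatorname{Spec}R$, and omit $F$ from the local notation. Let $\Delta_0$ generate $\det V$ on $U$, and put
$$\{g\}=\{g_1,\dots,g_r\}=\Delta_0(dg_1\wedge\dots\wedge dg_r).$$
This bracket preserves $R$ and its localizations. Number the $x_i$ so that $h=\{x_1,\dots,x_r\}\neq0$. Choose a *countable* subfield $\mathbb K_0\subset\mathbb K$ which contains the $x_i$ and is closed under the bracket.

For $g\in\mathbb K_0^r$ with $\{g\}\ne0$, the derivations
$$D_i^gf=\{g_1,\dots,g_{i-1},f,g_{i+1},\dots,g_r\}/\{g\}$$
form a basis of $V_{\mathbb K}$, with exterior product $\Delta_0/\{g\}$. Fix a rational $\varepsilon>0$, and positive numbers $\theta_g$ with $\sum_g\theta_g\le\varepsilon$. Proposition 1.6, applied to each of these bases with $\theta=\theta_g$, gives $l_g$, $G_g$ and $\mathcal E_g$. If $\sigma$ is regular along $\mathcal E_g$, then $s=\sigma(\Delta_0^{\otimes m})\in R$ satisfies
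$$w(s)+m\,w(G_g)\ge m\,w(\{g\})+\frac{mr}{l_g}\,w(W^g_{l_g}).\tag{1.7}$$

Let $S$ be the set of semivaluations $v:R\to[0,+\infty]$, trivial on $\mathbb C$, with $v(h)=1$. It is compact for pointwise convergence. Such a $v$ extends to the local ring $R_{\mathfrak p}$, where $\mathfrak p=\{v=+\infty\}$. For $f\in R_{\mathfrak p}$, the function $w\mapsto w(f)\in\;]-\infty,+\infty]$ is defined and continuous near $v$.

**(1.8) Claim.** *For each $v\in S$, there are a tuple $g$ and a neighborhood of $v$ in which every valuation $w$ satisfies $w(g_i)>-\varepsilon$ and*
$$w(s)+m\,w(G_g)\ge m\big(w(\{g\})-3r\varepsilon\big)$$
*for all $\sigma$ regular along $\mathcal E_g$.*

To prove this, put $L=\mathbb K_0\cap R_{\mathfrak p}$ and $\mathcal O=\{f\in L\,;\,v(f)\ge0\}$. Elements of $L$ with finite value are invertible in $L$. Define
$$\kappa=\inf\{v(\{g\})\,;\ g\in\mathcal O^r\}\le v(h)=1.$$
If $\kappa<0$, choose $g\in\mathcal O^r$ with $v(\{g\})<0$. The claim then follows by continuity, since $w(s)\ge0$.

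If $\kappa\ge0$, choose $g\in\mathcal O^r$ with $v(\{g\})<\kappa+\varepsilon$. Then each $D=D^g_i$ preserves $L$, and $v(Df)>-\varepsilon$ for $f\in\mathcal O$. There are two cases.

- If $v$ takes no value in $]0,\varepsilon]$ on $L$, then $D\mathcal O\subset\mathcal O$.
- Otherwise choose $e\in L$ with $0<v(e)\le\varepsilon$. We have $v(Df/f)\ge-2\varepsilon$ whenever $0\le v(f)\le\varepsilon$. Every $f\in L$ of finite value is the product of such an element and a power of $e$, so it satisfies the same inequality. If $v(f)=+\infty$, applying $D$ to $f/e^p\in\mathcal O$ for all $p$ gives $v(Df)=+\infty$. Thus $v(Df)\ge v(f)-2\varepsilon$ on $L$.

In both cases $v(W^g_l)\ge-2\varepsilon l$ for all $l$. Near $v$ we therefore have $w(W^g_{l_g})>-3\varepsilon l_g$ and $w(g_i)>-\varepsilon$. The claim now follows from (1.7).

By compactness, finitely many of these neighborhoods cover $S$. Let $\Gamma$ be the finite set of tuples $g$ which occur. Choose a model $X''$ containing the divisors of all $\mathcal E_g$, $g\in\Gamma$. Choose a model $X'$ on which the components of all $g\in\Gamma$ are morphisms to $\mathbb P^1$. Put
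$$G=\sum_{g\in\Gamma}G_g+5r\varepsilon\,Z_h,$$
where $Z_h$ is the closure in $X$ of the zero divisor of $h$ on $U$.

Let $\sigma$ be a section of $m(\mathcal K_{V''}+F)$ on $X''$. We check that its product with the equation of $mG$ lies in $K^m_{V'}$ over $U$. By the valuative criterion for integral closure, it is enough to find, for each divisorial $w\ge0$ on $R$, functions $y_1,\dots,y_r$ regular at the center of $w$ on $X'$ such that
$$w(s)+m\,w(G)\ge m\,w(\{y\}).$$
If $w(h)=0$, take $y_i=x_i$. Otherwise normalize $w$ so that $w\in S$, and take $g\in\Gamma$ as in (1.8). For each $i$, one of $g_i$ and $1/g_i$ is regular at the center; call it $y_i$. Since $w(g_i)>-\varepsilon$, we have $w(\{y\})\le w(\{g\})+2r\varepsilon$. The required inequality follows from (1.8) and $w(Z_h)=1$.

Now add the divisors $G$ coming from the different open sets $U$, and choose $X'$, $X''$ suitable for all of them. The total divisor $G$ has $c\varepsilon H-G$ ample, with $c$ independent of $\varepsilon$. Multiplication by the equation of $mG$ and Lemma 1.1 give, for $c\varepsilon\le1$,
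$$\operatorname{Vol}(V,F)\le\operatorname{vol}(\mathcal K_{V''}+F)\le\operatorname{vol}(K_{V'}+F+c\varepsilon H)\le\operatorname{vol}(K_{V'}+F)+C\varepsilon .$$
The constant $C$ does not depend on $X'$ or on $\varepsilon$, because $K_{V'}$ pushes forward to $\mathcal K_V$. Letting $\varepsilon\to0$ ends the proof. ∎

## 2. Probabilistic count of bounded jet differentials

In this section $X$ is smooth. The notation $m\gg k\gg1$ includes the requirement that $m$ be sufficiently divisible. Constants $C$ do not depend on $k$ or $m$.

Monomials of weight $m$ are indexed by the $\rho$ multi-indices $\ell=(\ell_{a,j})$, $1\le a\le r$, $1\le j\le k$, with $\sum j\ell_{a,j}=m$. Put
$$N_a(\ell)=\sum_j\ell_{a,j},\qquad N(\ell)=\sum_aN_a(\ell).$$
Say that $\ell$ is *$\eta$-typical* if $|N_a(\ell)-\lambda|\le\eta\lambda$ for all $a$.

**(2.1) Lemma.** *For all $\eta,\varepsilon>0$ and $m\gg k\gg1$,*
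$$\sum_{\ell\text{ not }\eta\text{-typical}}(\lambda+N(\ell))^n\le\varepsilon\rho\lambda^n .$$

*Proof.* As $m\to\infty$, the points $(j\ell_{a,j}/m)$ become equidistributed in the standard simplex of dimension $kr-1$. A uniform point of this simplex can be written $(e_{a,j}/\Sigma)$, where the $e_{a,j}$ are independent standard exponential variables. Their sum $\Sigma$ is independent of the point. The limiting variable $Y_a$ of $N_a/\lambda$ thus satisfies
$$Y_a\cdot\frac\Sigma{kr}=\frac1{\gamma_k}\sum_{j=1}^k\frac{e_{a,j}}j,$$
with independent factors on the left.

The right side has mean $1$, and its cumulant of order $p\ge2$ is $O(\gamma_k^{-p})$. All its moments therefore tend to $1$ as $k\to\infty$, and so do those of $\Sigma/kr$. Hence all moments of $Y_a$ tend to $1$, and $Y_a\to1$ in every $L^p$. The lemma follows. ∎

We also use the standard bound $h^q(\sum b_iL_i)\le C(1+\sum|b_i|)^n$, valid for fixed divisors $L_i$ on a projective manifold of dimension $n$.

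**(2.2) Proposition.** *For $\varepsilon>0$ and $m\gg k\gg1$, all models $X'$ of $X$ satisfy*
$$h^0\big(X',E^{\rm GG}_{k,m}V'^*\otimes\mathcal O(\lambda F)\big)\le\frac{\rho\lambda^n}{n!}\big(\operatorname{vol}(\mathcal K_V+F)+\varepsilon\big).$$

*Proof.* Outside a subset of codimension two, $V$ is a subbundle and $V^*$ has a full flag of subbundles. The quotients extend to line bundles $L_1,\dots,L_r$ on $X$, with sum $\mathcal K_V$. On this open set, $E^{\rm GG}_{k,m}V^*$ has its usual filtration with graded pieces $\bigotimes_jS^{p_j}V^*$, $\sum jp_j=m$. The flag refines it to a filtration with quotients $\sum_aN_a(\ell)L_a$.

The map $X'\to X$ is an isomorphism outside a subset of codimension two of $X$. By Hartogs' theorem, the left side is at most
$$\sum_\ell h^0\Big(X,\sum_aN_a(\ell)L_a+\lambda F\Big).$$
Choose an ample $H'$ such that all $H'\pm L_a$ have sections. For $\eta$-typical $\ell$, with $\eta$ rational, the corresponding term is at most $h^0(X,\lambda(\mathcal K_V+F+r\eta H'))$. The other terms are at most $C(\lambda+N(\ell))^n$. We conclude by taking $\eta$ small and applying Lemma 2.1. ∎

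The lower bound is the estimate of [Dem11, 2.38]. We give a complete proof for the sheaves (0.1), because boundedness at the singular locus requires an argument.

**(2.3) Proposition.** *For $\varepsilon>0$ and $m\gg k\gg1$,*
$$h^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(\lambda F)\big)\ge\frac{\rho\lambda^n}{n!}\big(\operatorname{vol}(K_V+F)-\varepsilon\big).$$

*Proof.* We may assume that the volume is positive. On a model $Y\to X$, let $\mathcal W\subset V_{\mathbb K}^*$ be the $\mathcal O_Y$-module generated by the restrictions to $V$ of the forms $dx$, $x\in\mathcal O_X$. On a sufficiently high $Y$, it is locally free and has a full flag of subbundles, with quotients $L_1,\dots,L_r$. Its determinant is then the pull-back of $K_V$. By Fujita's approximation theorem [Fuj94], we may also assume that
$$\textstyle\sum L_a+F\sim_{\mathbb Q}A_0+B_0,\qquad A_0^n\ge\operatorname{vol}(K_V+F)-\varepsilon,$$
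with $A_0$ ample and $B_0$ effective.

*Step 1: a vector bundle of jet differentials with poles.* Choose an effective divisor $E_0$ such that $dy\in\mathcal W(E_0)$ for every local function $y$ on $Y$, and put $E=2E_0$. Cover $Y$ by finitely many affine charts $U_\alpha$ on which all divisors involved have a trivial multiple and $E_0$ has an equation $e_0$. We also require that $\mathcal W$ have a basis $dx_1,\dots,dx_r$ on $U_\alpha$, where the $x_a$ are regular on an open set of $X$ containing the image of $U_\alpha$. Put
$$e=e_0^2,\qquad\xi_{a,j}=x_a^{(j)}/e .$$

The derivative $y'$ of any $y\in\mathcal O(U_\alpha)$ is a linear combination of the $\xi_{a,1}$ with regular coefficients. So is $e'/e=2e_0'/e_0$. Moreover
$$\xi_{a,j}'=\xi_{a,j+1}-(e'/e)\,\xi_{a,j}.$$
It follows that the polynomial algebra $\mathcal O_{U_\alpha}[\xi_{a,j}\,;\,j\le k]$ is the algebra generated by the derivatives of order less than $k$ of the sections of $\mathcal W(E)$. These algebras therefore glue. Let $\Lambda_m$ be their part of weight $m$.

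Modulo terms of degree at least two, the $\xi_{a,j}$ with fixed $j$ transform like a frame of $\mathcal W(E)$. Hence $\Lambda_m$ is a vector bundle filtered by the line bundles $\sum_aN_a(\ell)(L_a+E)$.

*Step 2: its sections.* Choose a rational $\eta>0$ such that $A_1=A_0-r\eta E$ is ample and $A_1^n\ge A_0^n-\varepsilon$. Put
$$M=\lambda\big(F-B_0-r(1+\eta)E\big).$$
The line bundles filtering $\Lambda_m(M)$ have classes
$$\lambda A_1+\sum_a(N_a(\ell)-\lambda)(L_a+E).$$
Take $\eta'>0$ small enough. For $\eta'$-typical $\ell$ and $\lambda$ large, Kodaira vanishing and Riemann–Roch give $h^1=0$ and $h^0\ge\lambda^n(A_1^n-\varepsilon)/n!$. For the other $\ell$, we have $h^1\le C(\lambda+N(\ell))^n$. The function $h^0-h^1$ is superadditive in exact sequences. By Lemma 2.1,
$$h^0(Y,\Lambda_m(M))\ge\frac{\rho\lambda^n}{n!}(A_1^n-2\varepsilon).\tag{2.4}$$

*Step 3: truncation.* Trivialize $M$ on $U_\alpha$ by the appropriate power of a fixed generator. A section $P$ of $\Lambda_m(M)$ is then written $\sum_\ell c_{\alpha,\ell}\,\xi^\ell$, with $c_{\alpha,\ell}\in\mathcal O(U_\alpha)$. We claim that
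$$\operatorname{ord}_Z c_{\alpha,\ell}\ge-C(\lambda+N(\ell))\tag{2.5}$$
for each prime divisor $Z$ in $Y\smallsetminus U_\alpha$.

Consider the ring $\mathcal R$ of polynomials in the $x_a^{(j)}$, $j\ge1$, over $\mathbb K$, in which the coefficient of each monomial of degree $p$ has a pole of order at most $C_1p$ along $Z$. Let $(\partial_a)$ be the basis of $V_{\mathbb K}$ dual to $(dx_a)$. For $c\in\mathbb K$ we have $c'=\sum(\partial_ac)\,x_a'$, and the $\partial_a$ lower $\operatorname{ord}_Z$ by a bounded amount. So $\mathcal R$ is stable under differentiation if $C_1$ is large.

Take a chart $U_\beta$ meeting $Z$, with functions $\tilde x_b$. For $C_1$ large, $\mathcal R$ contains the $\tilde x_b'$, hence all $\tilde x_b^{(j)}$. The coefficients $c_{\beta,\ell}$ are regular at the generic point of $Z$. A monomial of degree $p$ in the chart $\alpha$ arises only from monomials of degree at most $p$ in the chart $\beta$. The equations of $E$ and the change of trivialization of $M$ thus contribute poles of order $O(p+\lambda)$. This proves (2.5).

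By (2.5), each $c_{\alpha,\ell}$ lies in a fixed vector space of dimension at most $C(\lambda+N(\ell))^n$. We impose the linear conditions
$$c_{\alpha,\ell}=0\qquad\text{for all }\alpha\text{ and all }\ell\text{ with }N(\ell)>r(1+\eta)\lambda .$$
Such $\ell$ are not $\eta$-typical. By Lemma 2.1, the number of conditions is at most $\varepsilon\rho\lambda^n/n!$.

Let $P$ satisfy them, and view it as a rational jet differential with values in $\mathcal O(\lambda F)$. If $b$ is an equation of $\lambda B_0$, then on $U_\alpha$
$$P=b\sum_\ell c_{\alpha,\ell}\;e^{\,r(1+\eta)\lambda-N(\ell)}\prod_{a,j}\big(x_a^{(j)}\big)^{\ell_{a,j}},$$
and all exponents of $e$ are non-negative. A valuation which is non-negative on one of the rings $\mathcal A_k$ of (0.1) has its center in some $U_\alpha$. It is therefore non-negative on $P$. Thus $P$ is integral over $\mathcal A_k$, and is a section of $E^{\rm GG}_{k,m}V^*\otimes\mathcal O(\lambda F)$. Together with (2.4), this proves the proposition with $5\varepsilon$ in place of $\varepsilon$. ∎

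*Proof of Theorem 0.5.* By Theorem 0.6, there is a model $X_\varepsilon$ on which the volumes of both canonical sheaves, twisted by $F$, lie within $\varepsilon/2$ of $\operatorname{Vol}(V,F)$. Apply Propositions 2.2 and 2.3 on $X_\varepsilon$, with $\varepsilon/2$. The upper bound holds on every higher model. So does the lower bound, since jet differentials pull back. ∎

## 3. On the existence of jet differentials on the given variety

We now allow $X$ to be singular again. A jet differential on a model need not be bounded on $X$. It becomes so after a small twist, provided that the order is increased.

**(3.1) Proposition.** *Let $\mu:X'\to X$ be a model, let $L,L_0$ be line bundles on $X$, and let $P\in H^0(X',E^{\rm GG}_{k,m}V'^*\otimes L)$. Let $h\in H^0(X,L_0)$ be non-zero, and assume that over $\{h\ne0\}$ the map $\mu$ is an isomorphism and $V$ is a subbundle. Then for every $q\ge1$ there is $k'\ge k$ such that*
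$$hP^q\in H^0\big(X,E^{\rm GG}_{k',qm}V^*\otimes L^q\otimes L_0\big).$$

*Proof.* It is enough to work on an affine set $U=\operatorname{Spec}R$ trivializing $L$ and $L_0$. Then $P\in\mathcal A_k[1/h]$. Suppose that $hP^q$ is integral over none of the rings $\mathcal A_{k'}$. For each $k'\ge k$ there is then a discrete valuation $v_{k'}$, non-negative on $\mathcal A_{k'}$, with $v_{k'}(hP^q)<0$. Necessarily $v_{k'}(h)>0$, and we normalize so that $v_{k'}(h)=1$.

A limit along a non-principal ultrafilter gives a semivaluation $v$ on the differential ring $\mathcal J=\bigcup_{k'}\mathcal A_{k'}[1/h]$. It is non-negative on every $\mathcal A_{k'}$, and
$$v(h)=1,\qquad v(P)\le-1/q .$$
Let $\Omega$ be the completed fraction field of $\mathcal J/\{v=+\infty\}$. The Taylor map
$$\Psi:\mathcal J\to\Omega[[t]],\qquad\Psi(f)=\sum_jf^{(j)}\,t^j/j!,$$
is a ring homomorphism commuting with differentiation. For every rational $a>0$, it sends the $\mathcal A_{k'}$ into $T_a$. Since $\Psi(h)\ne0$, it sends $\mathcal J$ into $\operatorname{Frac}T_a$.

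Let $\nu$ be either the Gauss valuation $v_a$ or one of the $\operatorname{ord}_{\mathfrak m}$. The map $\Psi$ defines a point of $X'$ with values in $\operatorname{Frac}T_a$. By properness, this point has a center for $\nu$, which lies over $U$. Let $y_i$ generate the ring of an affine neighborhood of this center, so that $\nu(\Psi y_i)\ge0$. On this neighborhood $P$ satisfies a weighted homogeneous integral equation in the $y_i^{(j)}$. Therefore
$$\nu(\Psi P)\ge m\min_{i,\;1\le j\le k}\frac1j\,\nu\Big(\frac{d^j}{dt^j}\Psi y_i\Big).$$

For $\nu=\operatorname{ord}_{\mathfrak m}$ the right side is non-negative, so $\Psi P\in T_a$. For $\nu=v_a$ it is at least $-ma$, by (1.3). Hence $v(P)\ge v_a(\Psi P)\ge-ma$. Letting $a\to0$ contradicts $v(P)\le-1/q$. ∎

*Proof of Theorem 0.4* (a). Lemma 1.1, applied on a fixed model, gives $\operatorname{Vol}(V,-tA)>0$ for some rational $t>0$. By Theorem 0.5, some model carries a non-zero section $P$ of $E^{\rm GG}_{k,m}V'^*\otimes\mathcal O(-pA)$ with $p\ge1$.

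Choose $h\in H^0(X,\mathcal O(cA))$ as in Proposition 3.1, and $q>c$. For some $k_0$, the product $hP^q$ is a non-zero section of
$$E^{\rm GG}_{k_0,qm}V^*\otimes\mathcal O(-qm\delta_0A),\qquad\delta_0=\frac{qp-c}{qm}>0 .$$

For $k\ge k_0$, let $X_k^{\rm GG}=\operatorname{Proj}\bigoplus_mE^{\rm GG}_{k,m}V^*$. This is a projective variety of dimension $n+kr-1$, and its tautological $\mathbb Q$-line bundle $\mathcal O(1)$ is ample relative to $X$. Thus $\mathcal O(1)+C_kA$ is ample for $C_k$ large, while $\mathcal O(1)-\delta_0A$ is $\mathbb Q$-effective. For $0\le\delta<\delta_0$, the class $\mathcal O(1)-\delta A$ is a convex combination of these two, with a positive coefficient on the first. It is therefore big. ∎

For part (b), we use slopes $\mu_\alpha$ with respect to a movable curve class $\alpha$ on a projective manifold, and the following three results.

- Minimal slopes are additive under reflexive tensor products [GKP16].
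- A foliation with $\mu_{\alpha,\min}>0$ has algebraic leaves with rationally connected closures [CP19, Theorem 1.1].
- A divisor which is non-negative on all movable classes is pseudo-effective [BDPP13].

*Proof of Theorem 0.4* (b). On every model $X'$, the leading term of the given section for the usual filtration yields a non-zero map
$$\mathcal O(A)\longrightarrow\big((V'^*)^{\otimes N}\big)^{**}\qquad\text{for some }N\le m.\tag{$*$}$$
We claim that $\mu_{\alpha,\max}(V')\le0$ for every movable class $\alpha$ on $X'$. Suppose not.

If $X$ is not uniruled, consider the maximal destabilizing subsheaf $\mathcal G$ of $T_{X'}$. It is semistable of positive slope. The bracket $\Lambda^2\mathcal G\to T_{X'}/\mathcal G$ vanishes by comparison of slopes. So $\mathcal G$ is a foliation with rationally connected leaves, a contradiction.

If $V$ is integrable, the same argument applies to the maximal destabilizing subsheaf $\mathcal G$ of $V'$. On a higher model $X''$, the closures of its general leaves are the general fibers $Q$ of a morphism. They are smooth and rationally connected, and meet $\operatorname{Sing}V''$ in codimension at least two. A general very free rational curve $C\subset Q$ avoids this locus [Kol96, II.3.7].

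Along $C$, the bundle $T_Q$ is ample. The quotient $V''/T_Q$ is trivial along $C$, because it carries the Bott connection. Thus $V''_{|C}$ is nef. Since $A\cdot C>0$, the map $(*)$ for $X''$ vanishes on $C$. Such curves cover a dense subset of $X''$, which is again a contradiction. The claim is proved.

Consequently $\mathcal K_{V'}\cdot\alpha\ge0$, and all quotients of $(V'^*)^{\otimes N}$ have non-negative degree. By $(*)$,
$$A\cdot\alpha\le Nr^{N-1}\,\mathcal K_{V'}\cdot\alpha\le mr^{m-1}\,\mathcal K_{V'}\cdot\alpha .$$
Hence $mr^{m-1}\mathcal K_{V'}-A$ is pseudo-effective on every model. It follows that $\operatorname{Vol}(V)\ge A^n/(mr^{m-1})^n>0$. ∎

The additional hypothesis in (b) cannot be dropped.

**(3.2) Example.** Let $Y$ be a surface with ample cotangent bundle, and let $X=P(T_Y)$ be its bundle of tangent lines. Let $V\subset T_X$ be the preimage of the tautological line, so that
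$$0\to T_{X/Y}\to V\to\mathcal O_X(-1)\to0 .$$
Then $V^*$ contains the ample line bundle $\mathcal O_X(1)$. So there is a first order jet differential vanishing on an ample divisor. However, $\mathcal K_V$ has degree $-1$ on the fibers of $X\to Y$, and $\operatorname{Vol}(V)=0$.

The necessary condition $(*)$ holds for every $V$. One might hope that it is sufficient in general. It is not.

**(3.3) Example.** Let $Y$ be an abelian variety of dimension $6$, with a basis $dy_1,\dots,dy_6$ of holomorphic $1$-forms. Put $X=Y\times\mathbb P^2$ and $L=L_Y\boxtimes\mathcal O(1)$, with $L_Y$ very ample. Choose general sections $a_{ij}$ of $L$, and define $V$ by the two equations
$$\sum_{j=1}^6a_{ij}\,dy_j=0,\qquad i=1,2.$$
Then $V$ contains $T_{\mathbb P^2}$, with a quotient of rank $4$.

The holomorphic $4$-forms coming from $Y$ generate a rank one subsheaf of $\Lambda^4V^*$. They define the Plücker map of the matrix $(a_{ij})$, from $X$ to the Grassmannian of $4$-planes in $\mathbb C^6$. Both varieties have dimension $8$, and the $1$-jets of the $a_{ij}$ at a point can be prescribed. So this map is generically finite and the subsheaf is big. Hence $(*)$ holds on every model, for some fixed $N$.

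On the other hand, the two equations are linear on $\mathbb P^2$. For a general tangent vector $(y,y')$ of $Y$ they determine a unique point $p\in\mathbb P^2$. A general germ of curve $(y(t),p(t))$ tangent to $V$ is therefore recovered from $y(t)$, and its $k$-jet depends only on the $(k+1)$-jet of $y$.

Every finite jet in $Y$ is the jet of an entire curve. A general such curve lifts to an entire curve tangent to $V$, since $p(t)$ is meromorphic. The jets of these entire curves are thus dense in the space of $k$-jets tangent to $V$, for every $k$. By the vanishing theorem ([Dem11, 0.4], [Dem15, (0.9)]), no non-zero jet differential of any order on $(X,V)$ vanishes on an ample divisor.
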